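\documentclass[reqno]{amsart}
\usepackage[a4paper,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\FIM}{FIM}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The growth rate of a free inverse monoid]{The minimal polynomial of the growth rate of a free inverse monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal polynomial of the exponential growth rate of the free inverse monoid of every rank $r\geq 2$. Its degree is $2r-2$, except in rank $5$, where it is $6$. This answers a question of Kambites, Nyberg-Brodda, Szak\'acs and Webb. We also prove that the growth rate cannot be expressed by radicals once $r$ is large enough, and that its Galois group is the full symmetric group for a set of ranks of density one.
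\end{abstract}

\maketitle

\section{Introduction}

\noindent Free groups and free monoids have integer growth rates with respect to their standard generators. The free inverse monoid $\FIM_r$ of rank $r\geq 2$ lies between a free group and a free monoid, but its growth rate $y_r$ is a more complicated number. Kambites, Nyberg-Brodda, Szak\'acs \& Webb \cite[Theorem~5.5]{KNSW} proved that it is algebraic, by showing that it is the largest real root of
\begin{equation}\label{Eq:P}
P_r(y)=(py-1)^{p-1}-p^py^{p-2},\qquad p=2r-1.
\end{equation}
The whole growth series is also algebraic. This result of Lau was recently recovered by Bodart, Carvalho \& Monteiro \cite{BCM}, who studied the singularities of the series and proved that every proper quotient of $\FIM_r$ has smaller growth rate, settling \cite[Question~5.9]{KNSW}.

These results bound the degree of $y_r$ from above, but do not determine it. A computation reported in \cite[Remark~5.7]{KNSW} shows that $P_r$ is irreducible over $\Q$ for $r\leq 2000$, apart from $r=5$. The authors ask whether there are any further exceptions, and why rank $5$ is one.

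In this article we answer both questions. Our first main result (Theorem~\ref{Thm:minimal}) is that \emph{$P_r$ is irreducible for every $r\geq2$ other than $5$}, and that
\[
[\Q(y_r):\Q]=\begin{cases}2r-2&\text{if } r\neq5,\\ 6&\text{if } r=5.\end{cases}
\]
The proof does not depend on the computation in \cite{KNSW}. In \S\ref{Sec:prelim} we replace $P_r$ by the trinomial $x^{p-1}+p^2x-p^2$, which arises directly from counting Munn trees, and record an asymptotic formula for the size of spheres. In \S\ref{Sec:local} we find congruences satisfied by any factor of the trinomial, and in \S\ref{Sec:minimal} we show that they are incompatible with two inequalities for its complex roots. Rank $5$ is the case of equality in one of these (Remark~\ref{Rem:five}).

In \S\ref{Sec:Galois} we apply the same method to pairs of roots. Our second main result (Theorem~\ref{Thm:Galois}) is that \emph{$y_r$ is not expressible by radicals for any sufficiently large $r$}, and that \emph{the Galois group of $P_r$ is $S_{2r-2}$ for all but $O_\varepsilon(X^{1/2+\varepsilon})$ of the ranks $r\leq X$}.

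Trinomials have a large literature, surveyed in \cite{KR}, and we borrow several ideas. Summing $x-x^{-1}$ over the roots of a hypothetical factor is the device by which Selmer \cite{Selmer} proved $x^n-x-1$ irreducible. Our Lemma~\ref{Lem:mean} is a variant of Mahler's bound for the discriminant \cite{Mahler}, and an explicit instance of the equidistribution of algebraic numbers of small height \cite{Bilu}. The use of inertia groups and Minkowski's bound in Lemma~\ref{Lem:transposition} is classical, cf.\ Osada \cite{Osada}. For other criteria for a trinomial to have large Galois group, see Cohen, Movahhedi \& Salinier \cite{CMS} and, for small coefficients, Garmi \cite{Garmi}. The difficulty in our family is that the coefficients grow with the degree, and that the Eisenstein--Dumas criterion fails at every prime dividing them.

\section{Preliminaries}\label{Sec:prelim}

\noindent Throughout, $r\geq2$, $p=2r-1$ and $n=p-1$. Note that $p$ need not be prime. We write $v_\ell$ for the $\ell$-adic valuation, with $v_\ell(\ell)=1$, and $\rad(p)$ for the product of the primes dividing $p$. We set
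\[
f(x)=x^n+p^2x-p^2,\qquad R=p^{2/n},\qquad L=\log p.
\]

\subsection{The trinomial}
We have $P_r(y)=(py)^nf\big(1-\frac1{py}\big)$, so $P_r$ and $f$ have the same splitting field, and their irreducible factors correspond. By the usual formula for trinomials, the discriminant of $f$ is
\begin{equation}\label{Eq:disc}
\pm p^{2n-2}\Delta,\qquad\text{where }\Delta=n^n+p^2(n-1)^{n-1}.
\end{equation}
In particular the roots are simple. Each root satisfies $(x/R)^n=1-x$, and this is an algebraic unit because $f(1)=1$. For a complex root $x$ we put $\sigma=|x|^2/R^2$, so that $\sigma^n=|1-x|^2$.

\begin{lemma}\label{Lem:roots}
The polynomial $f$ has a real root $x_0\in(1-p^{-2},1)$. Every other root satisfies $|x|>1$ and $|1-x|>1/p$. If $p\geq25$, then $R^2<1.71$, and every root satisfies $|x|<1.36$, $\sigma>0.58$ and $\sigma^2<1+4/n$.
\end{lemma}

\begin{proof}
We have $f(1-p^{-2})<0<f(1)$. If $x,x'$ are roots within distance $1/p$ of $1$, then $p^2|x-x'|=|x^n-x'^n|\leq3n|x-x'|$, so $x=x'$. A root with $|x|\leq1$ has $|1-x|\leq p^{-2}$, and so equals $x_0$.

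Let $p\geq25$. Then $R^2\leq25^{1/6}<1.71$ and $\sigma\geq x_0^2/R^2>0.58$. Also $t^n>p^2(1+t)$ for $t\geq1.36$, so $|x|<1.36$. Hence $\sigma^{n/2}<2.36<(7/6)^6\leq(1+4/n)^{n/4}$.
\end{proof}

\subsection{Munn trees and growth}
An element of $\FIM_r$ is given by its Munn tree \cite{Munn}: a finite subtree of the Cayley graph of the free group, containing $1$, together with a marked vertex. The path from $1$ to the marked vertex is the \emph{trunk}. An element with $t$ trunk edges and $k$ other edges has length $t+2k$ in the free generators and their inverses \cite[Lemma~3.2]{KNSW}. If $S(K)$ is the set of elements of length $K$, then $y_r=\lim|S(K)|^{1/K}$.

The following refinement of \cite[Theorem~5.5]{KNSW} is a routine consequence of the shape of the growth series (cf.\ \cite[\S10]{BCM}), and shows where $f$ comes from. Let $\beta=\sqrt{p^p/(p-1)^{p-1}}$, which is the growth rate of the idempotents \cite[Theorem~4.1]{KNSW}.

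\begin{proposition}
Write $y=y_r$. Then $x_0=1-\frac1{py}$ and $\beta<y$, and as $K\to\infty$,
\[
|S(K)|=\frac{p(p+1)y^3(y-1)}{(py-1)^2(py+p-2)}\,y^K+O(\beta^K).
\]
\end{proposition}

\begin{proof}
The possible branches through a given edge leaving the trunk, including the empty one, are counted by the Fuss--Catalan series $T(z)=1+z^2T(z)^p$. It is well known that this converges absolutely for $|z|\leq1/\beta$, with $T(1/\beta)=p/(p-1)$. There are $(p+1)p^{t-1}$ trunks of length $t\geq1$, and $p+1+t(p-1)$ edges leave a trunk of length $t\geq 0$. Hence
\[
\sum_K|S(K)|z^K=T^{p+1}\frac{1+\varphi}{1-p\varphi},\qquad\varphi=zT^{p-1}.
\]
As $p\varphi(1/\beta)=\beta>1$, the denominator has a simple zero $z_0\in(0,1/\beta)$. At any zero $z$ in the closed disc we have $T=1+zT/p$, so $x=1/T=1-z/p$ satisfies $x^n=pz=p^2(1-x)$. Since $|1-x|<1/p$, Lemma~\ref{Lem:roots} gives $x=x_0$. Thus $z_0=p(1-x_0)$ is the only zero, and $y=1/z_0$. At $z_0$ we have
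\[
T^{p+1}=\frac{py^3}{(py-1)^2},\qquad\frac{z\varphi'}{\varphi}=\frac{py+p-2}{p(y-1)},
\]
which gives the main term. After the polar part is subtracted, the series is bounded on the disc, and Cauchy's estimate gives the error term.
\end{proof}

\section{Congruences for factors}\label{Sec:local}

\noindent From now on $p\geq5$. By a \emph{factor} we mean a monic divisor $g\in\Z[x]$ of $f$ of degree $D$ with $0<D<n$. Its \emph{cofactor} is $\tilde g=f/g$. We put
\[
a=a(g)=\sum_{g(x)=0}x^{-1},\qquad b=b(g)=\sum_{g(x)=0}x.
\]
Then $a(g)+a(\tilde g)=1$, $b(g)+b(\tilde g)=0$ and $g(1)=\pm1$.

\subsection{The $\ell$-adic roots}\label{Subsec:adic}
For a prime $\ell\mid p$, write
\[
v=v_\ell(p),\qquad d_\ell=\gcd(n,2v),\qquad e=n/d_\ell,\qquad\mu_\ell=2v/d_\ell,
\]
and set $Q=\prod_{\ell\mid p}\ell^{\mu_\ell}$. Then $\rad(p)\mid Q\mid p$, and $e\geq2$ because $n>2v$.

Every root of $f$ in $\overline{\Q}_\ell$ has valuation $2v/n=\mu_\ell/e>0$. As $\ell\nmid n$, the series $u=x(1-x)^{-1/n}$ has coefficients in $\Z_\ell$, and so does its compositional inverse $x=\xi(u)$. These series give a Galois-equivariant bijection between the roots of $f$ and those of $u^n-p^2$. In particular, the splitting field of $f$ is tamely ramified at $\ell$. Each element of the inertia group multiplies all the $u$ by one and the same $n$th root of unity. The ramification index is a multiple of $e$, so all $e$th roots of unity occur as multipliers.

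By Lagrange inversion, for a Laurent series $H$ and $K\neq0$ we have
\begin{equation}\label{Eq:Lagrange}
[u^K]H(\xi(u))=\frac1K[x^{K-1}]\,H'(x)(1-x)^{K/n}.
\end{equation}

\begin{lemma}\label{Lem:cong}
Let $g$ be a factor. Then $n/d_\ell$ divides $D$ for every prime $\ell\mid p$. The numbers $a,b$ are integers, and $Q$ divides both $b$ and $na-D$.
\end{lemma}

\begin{proof}
Fix $\ell\mid p$. The set $U$ of those $u$ which correspond to roots of $g$ is stable under multiplication by $e$th roots of unity. So $e\mid D$, and $\sum_Uu^K=0$ unless $e\mid K$. Put $\pi_i=\sum_Uu^{ie}$, which lies in $\ell^{i\mu_\ell}\Z_\ell$ for $i\geq 1$. Since $\xi^{-1}=u^{-1}+1/n+\cdots$, formula \eqref{Eq:Lagrange} gives
\begin{equation}\label{Eq:ab}
b=-\sum_{i\geq1}\frac{(-1)^{ie}}{ie}\binom{i/d_\ell}{ie-1}\pi_i,\qquad
a-\frac Dn=\sum_{i\geq1}\frac{(-1)^{ie}}{ie}\binom{i/d_\ell}{ie+1}\pi_i.
\end{equation}
The coefficients of the $\pi_i$ are coefficients of $\xi$ and $\xi^{-1}=1/\xi$, so they lie in $\Z_\ell$. Both sums therefore lie in $\ell^{\mu_\ell}\Z_\ell$. Finally, the denominator of $a$ divides $g(0)$, and hence $p^2$, so $a\in\Z$.
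\end{proof}

\subsection{Prime powers}
Lemma~\ref{Lem:cong} is weakest when $Q$ is prime. In that case the condition $g(1)=\pm1$ gives more.

\begin{lemma}\label{Lem:cong2}
Suppose that $p=\ell^v\neq9$, where $v\geq2$ and $2v\mid n$, and let $g$ be a factor. Then $\ell^2$ divides $b$ and $na-D$. If $p=3^8$, then so does $27$.
\end{lemma}

\begin{proof}
Here $d_\ell=2v$ and $\mu_\ell=1$. Put $\theta=1/(2v)=e/n$, so that $\theta\equiv-e\pmod p$ in $\Z_\ell$. The $\ell$-adic logarithms $\log(1-x)$ sum to zero over the roots of $g$, so \eqref{Eq:Lagrange} gives
\begin{equation}\label{Eq:log}
\sum_{i\geq1}\frac{(-1)^{ie}}{i}\binom{i\theta}{ie}\pi_i=0.
\end{equation}
In \eqref{Eq:ab} and \eqref{Eq:log}, all terms with $i\geq2$ are divisible by $\ell^2$. Hence $\ell^2\mid\binom\theta e\pi_1$. If $\ell^2\mid\pi_1$, the first claim follows from \eqref{Eq:ab}. Otherwise $\ell\mid\binom\theta e$, and it suffices to show that $\ell\mid\binom\theta{e\pm1}$.

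If $v=2$, this follows from the identities
\[
(e+1)\binom\theta{e+1}=(\theta-e)\binom\theta e,\qquad(\theta-e+1)\binom\theta{e-1}=e\binom\theta e,
\]
since $e+1\equiv3/4$ and $\theta-e+1\equiv3/2\pmod\ell$, and $\ell\neq3$.

Let $v\geq3$. The order $\rho$ of $\ell$ modulo $2v$ divides $v$. It is less than $v$, because $(\Z/2v\Z)^\times$ has fewer than $v$ elements unless $v$ is a power of $2$, in which case it is not cyclic. The base $\ell$ digits $e_0,\dots,e_{v-1}$ of $e$ consist of $v/\rho$ copies of the $\rho$ digits of $(\ell^\rho-1)/(2v)$. This number is neither $0$ nor $\ell^\rho-1$, so $e\pm1$ have the same digits as $e$ in all positions $i\geq\rho$. The first $v$ digits of $\theta$ are $\ell-e_0,\ \ell-1-e_1,\dots,\ell-1-e_{v-1}$. By Lucas' theorem, $\ell\mid\binom\theta k$ if and only if some digit of $k$ exceeds the corresponding digit of $\theta$. Thus $e_i>(\ell-1)/2$ for some $i$, and by periodicity we may take $i\geq\rho$. Lucas' theorem now gives $\ell\mid\binom\theta{e\pm1}$.

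Finally let $p=3^8$, so that $e=410$. The first eight ternary digits, starting from the units, are
\begin{align*}
e&:\ 2,1,0,0,2,1,0,0, & 2e&:\ 1,0,1,0,1,0,1,0,\\
\theta&:\ 1,1,2,2,0,1,2,2, & 2\theta&:\ 2,2,1,2,1,2,1,2.
\end{align*}
Subtracting $e$ or $e\pm1$ from $\theta$ requires borrows in positions $4$ and $5$. By Kummer's theorem, $9$ divides $\binom\theta e$, $\binom\theta{e\pm1}$ and $\binom{3\theta}{3e}$. So in \eqref{Eq:ab} and \eqref{Eq:log}, all terms with $i\neq2$ are divisible by $27$. By Lucas' theorem $\binom{2\theta}{2e}$ is a unit, so \eqref{Eq:log} gives $27\mid\pi_2$, as required.
\end{proof}

\section{The minimal polynomial}\label{Sec:minimal}

\noindent We now estimate $a$ and $b$ by means of the complex roots, and compare the outcome with \S\ref{Sec:local}.

\subsection{Two inequalities}

\begin{lemma}\label{Lem:mean}
Let $D\geq2$ and $M\geq1$. Suppose that $\alpha_1,\dots,\alpha_D\in\mathbb C$ satisfy $|\alpha_i|^2\leq M$ and $\prod_{i\neq j}|\alpha_i-\alpha_j|\geq1$. Then their arithmetic mean $A$ satisfies
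\[
|A|^2\leq M^2-1+\frac{2\log D}{D-1}.
\]
\end{lemma}

\begin{proof}
After a rotation we may assume that $A$ is real. For $-1<t<1$, consider the matrix with entries $(\alpha_i-t)^k(1-t\alpha_i)^{D-1-k}$, where $0\leq k<D$. By Vandermonde's formula its determinant has modulus $\prod_{i<j}(1-t^2)|\alpha_i-\alpha_j|$. Both $|\alpha_i-t|^2$ and $|1-t\alpha_i|^2$ are at most $H_i=(1+t^2)M-2t\re\alpha_i$. So Hadamard's inequality gives $(1-t^2)^{D(D-1)}\leq\prod_i (DH_i^{D-1})$. With $\kappa=D^{-1/(D-1)}$, the AM--GM inequality yields
\[
\kappa(1-t^2)\leq(1+t^2)M-2tA.
\]
Taking $t=A/(M+\kappa)$, we get $A^2\leq M^2-\kappa^2$. Finally, $\kappa^2\geq1-2\log D/(D-1)$.
\end{proof}

The hypothesis on the product holds whenever the $\alpha_i$ are distinct algebraic integers of the form $\gamma_i/R^h$, where $h\in\Z$ and the set of $\gamma_i$ is Galois-stable. Indeed, the $n$th power of $\prod_{i\neq j}(\alpha_i-\alpha_j)$ is then a non-zero rational algebraic integer.

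In particular, for $p\geq25$, Lemmas~\ref{Lem:roots} and~\ref{Lem:mean} show that any factor satisfies
\begin{equation}\label{Eq:bD}
|b|\leq RD\sqrt{\frac4n+\frac{2\log D}{D-1}}.
\end{equation}
Passing to the cofactor, we may replace $D$ by $n-D$ here. The right-hand side increases with $D$, so
\begin{equation}\label{Eq:bn}
|b|\leq R\sqrt{n+\frac{n^2\log(n/2)}{n-2}}\leq R\sqrt{n\log(2p)}.
\end{equation}

\begin{lemma}\label{Lem:positive}
Let $p\geq25$ and let $g$ be a factor. Then $0<a-b/R^2<1$. If moreover $p\geq4\cdot10^7$ and $b\leq D/200$, then $a-b/R^2\geq D/(3n)$.
\end{lemma}

\begin{proof}
For any root we have $2\re x=1+R^2\sigma-\sigma^n$ and $\re x^{-1}=\re x/(R^2\sigma)$. Summing over the roots of $g$, we obtain
\begin{equation}\label{Eq:identity}
2\Big(a-\frac b{R^2}\Big)=\sum\Big(\frac{(\sigma^n-1)(1-\sigma^{-1})}{R^2}+1-\sigma\Big).
\end{equation}
Since $|g(1)|=1$, we have $\prod\sigma=1$, and hence $\sum\sigma\geq D$ and $\sum\sigma^{-1}\geq D$. Adding $\sum(1-\sigma^{-1})\leq0$ to the right-hand side gives
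\begin{equation}\label{Eq:square}
2\Big(a-\frac b{R^2}\Big)\geq\sum\frac{(\sigma-1)^2}{\sigma}\Big(\frac{1+\sigma+\dots+\sigma^{n-1}}{R^2}-1\Big).
\end{equation}
By Lemma~\ref{Lem:roots}, $1+\sigma+\sigma^2>1.9>R^2$. So the sum is positive unless $\sigma=1$ for every root of $g$. In that case these roots lie on both of the circles $|x|=R$ and $|1-x|=1$, so $D\leq2$. But $D\geq n/(2\log_3p)>2$ by Lemma~\ref{Lem:cong}. Thus $a-b/R^2>0$, and the same inequality for $\tilde g$ gives $a-b/R^2<1$.

For the second claim, let $W$ be the mean of $\sigma^n$ over the roots of $g$. The formula for $\re x$ gives $W\geq2-2b/D\geq1.99$. The means of $\sigma$ and $\sigma^{n-1}$ are at most $W^{1/n}$ and $W^{1-1/n}$, and that of $\sigma^{-1}$ is at least $1$. Therefore \eqref{Eq:identity} gives
\[
\frac2D\Big(a-\frac b{R^2}\Big)\geq(W^{1/n}-1)\Big(\frac{W^{1-1/n}}{R^2}-1\Big)\geq\frac{\log1.99}{n}\cdot0.98>\frac2{3n}.\qedhere
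\]
\end{proof}

\subsection{Irreducibility}
We can now prove our first main theorem.

\begin{theorem}\label{Thm:minimal}
Let $r\geq2$ with $r\neq5$. Then $P_r$ is irreducible over $\Q$. Hence the growth rate $y_r$ of $\FIM_r$ has minimal polynomial $p^{1-p}P_r$, of degree $2r-2$. The growth rate $y_5$ has degree $6$, and the minimal polynomial of $9y_5$ is
\[
t^6-90t^5+117t^4-83t^3+36t^2-9t+1.
\]
\end{theorem}

\begin{proof}
If $p=3$, then $f$ is a quadratic of discriminant $117$, so is irreducible. If $p=9$, the factorization in \cite[Remark~5.7]{KNSW} becomes
\[
f=(x^2-3x+3)(x^6+3x^5+6x^4+9x^3+9x^2-27).
\]
The quadratic has no real root, and the sextic is irreducible modulo $2$. The substitution $x=1-1/t$ gives the stated polynomial.

Suppose for a contradiction that $p\neq3,9$ and that $f$ has a factor $g$. If $p$ is squarefree, then Lemma~\ref{Lem:cong} gives $D=n/2$ and $p\mid2a-1$. This is impossible, since $2a-1=a(g)-a(\tilde g)$ is odd and, by Lemma~\ref{Lem:roots}, has modulus at most $n/(1-p^{-2})<p$. So $p$ is not squarefree, and $p\geq25$.

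Replacing $g$ by $\tilde g$ if necessary, assume that $b\geq0$, and put $s=b-a\in\Z$. By Lemma~\ref{Lem:positive},
\begin{equation}\label{Eq:s}
s<b(1-R^{-2})<s+1,
\end{equation}
so $s\geq0$. Let $d$ be the greatest common divisor of the numbers $d_\ell$ for $\ell\mid p$. Then $d$ is even, and $p=q^{d/2}$ for an integer $q$ divisible by $Q$. By Lemma~\ref{Lem:cong}, $D=jn/d$ for an integer $j$ with $0<j<d$. Consider the positive integer
\[
N=j+ds.
\]
Since $nN=d\big(nb-(na-D)\big)$, we have $Q\mid N$. Likewise, the moduli in Lemma~\ref{Lem:cong2} divide $N$ whenever that lemma applies.

On the other hand, $R-R^{-1}=2\sinh(2L/n)\leq4.05L/n$. So \eqref{Eq:bn} and \eqref{Eq:s} give
\[
s<4.05\,\log p\,\sqrt{\frac{\log(2p)}{p-1}}.
\]
The right-hand side decreases for $p\geq25$, and evaluating it gives Table~\ref{Table:bounds}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$p\geq$ & $25$ & $225$ & $625$ & $2401$ & $20000$\\ \hline
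$s\leq$ & $5$ & $3$ & $2$ & $1$ & $0$\\ \hline
$N<$ & $6d$ & $4d$ & $3d$ & $2d$ & $d$\\ \hline
\end{tabular}
\vspace{5pt}
\caption{Upper bounds for $s$ and $N$.}\label{Table:bounds}
\end{table}

\emph{Step 1: either $p\in\{81,225,6561\}$ or $p>4\cdot10^7$.}
Suppose first that $p$ is not a prime power. Then $q\geq Q\geq15$ and $N\geq15$, so $d\geq4$. If $d=4$, then $p\geq225$, so $N=Q=15$. This forces $p<625$, whence $p=225$. If $d\geq6$, then $p\geq15^3$, so the table gives $d\geq8$. Then $p\geq15^4$, so the table gives $d\geq16$, and $p\geq15^8$.

Now let $p=\ell^v$, so that $q=Q$. We cannot have $q=9$. For then $p=3^d$, and $v_2(n)>v_2(d)$ since $d$ is even; hence $2d\mid n$, contrary to $d=\gcd(n,2v)$. So if $q\neq3$, then $q$ is either a prime $\ell\geq5$ or at least $25$. In both cases $N\geq25$, using Lemma~\ref{Lem:cong2} in the first. The table now excludes $d\leq4$; it excludes $d=6$, where $6\mid q^3-1$ forces $p\geq7^3$; it excludes $d=8$, where $p\geq5^4$; and it excludes $d=10,12$, where $p\geq5^5$. Thus $p\geq5^7$, so $d\geq26$ and $p\geq5^{13}$.

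If $q=3$, then $v\geq3$ and $2v\mid3^v-1$. So $3\nmid v$, and Fermat's little theorem excludes $v=5,7,10,11,13,14$. Hence $v\in\{4,8\}$ or $p\geq3^{16}>4\cdot10^7$.

\emph{Step 2: the three small values.}
If $p=225$, then $d=4$ and $N=15$, so $s=3$. Now \eqref{Eq:s} gives $32<b<44$, contrary to $15\mid b$.

If $p=81$, then $d=8$, and $9$ divides $b$ and $N$. By \eqref{Eq:bn} and \eqref{Eq:s} we have $0<b<23$. Since $1-R^{-2}=0.197\ldots$, the only possibilities for $(b,s,j,D)$ are $(9,1,1,10)$ and $(18,3,3,30)$. But \eqref{Eq:bD} gives $b<8.4$ and $b<17.9$ respectively.

If $p=6561$, then $d=16$ and $27\mid N$, while $N<32$. So $s=1$ and $j=11$, and $\tilde g$ has degree $2050$. Applying \eqref{Eq:bD} to $\tilde g$ gives $b<184R$. Hence $b(1-R^{-2})<184\cdot0.00536<1$, contrary to \eqref{Eq:s}.

\emph{Step 3: large values.}
Let $p>4\cdot10^7$, so that $L^2<0.05\sqrt n$. Here $s=0$, so $a=b$ and $j=N\geq3$. As $d\leq2\log_3p$, we have $D-1\geq1.6\,n/L$. By \eqref{Eq:bD},
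\[
\frac bD\leq R\sqrt{\frac{4+1.25L^2}n}\leq\frac{1.2L}{\sqrt n}\leq\frac{0.06}L<\frac1{200}.
\]
Lemma~\ref{Lem:positive} now gives
\[
\frac D{3n}\leq a-\frac b{R^2}=b(1-R^{-2})\leq\frac{4Lb}n\leq0.24\,\frac Dn,
\]
which is the final contradiction.
\end{proof}

\begin{remark}\label{Rem:five}
The right-hand side of \eqref{Eq:square} vanishes if $\sigma=1$ for all roots of $g$, and this is what happens in rank $5$. For such a factor, $1-x$ is a unit of degree at most $2$ whose conjugates have modulus $1$. As $f(0)f(2)\neq0$, it is a root of unity of order $3$, $4$ or $6$, so $R^2=|x|^2$ is $3$, $2$ or $1$. Since $R^{2n}=p^4$ is odd and greater than $1$, we must have $3^{p-1}=p^4$, that is, $p=9$. The factor is then $x^2-3x+3$.
\end{remark}

\section{The Galois group}\label{Sec:Galois}

\noindent In this section $p$ is assumed to be sufficiently large, and implied constants are absolute. By Theorem~\ref{Thm:minimal}, the Galois group $G$ of $f$ is transitive on the roots. Call roots $x,x'$ equivalent if they are equal or if $G$ contains the transposition $(x\ x')$. This is a $G$-invariant equivalence relation. Let it have $k$ classes, which we call \emph{blocks}, each of size $m=n/k$. Then $G$ contains the full symmetric group of each block. In particular $G=S_n$ if $k=1$.

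\subsection{Transpositions}

\begin{lemma}\label{Lem:transposition}
We have $m\geq2$. If $p$ is a power of $3$, then $k=1$.
\end{lemma}

\begin{proof}
The number $\Delta$ in \eqref{Eq:disc} is coprime to $n(n-1)p$. Let $\ell$ be a prime dividing it. A repeated root of $f$ modulo $\ell$ is a root of $xf'-nf=p^2(n-(n-1)x)$, so it is unique, and it is not a root of $f''$. By Hensel's lemma, an inertia group at $\ell$ is either trivial or generated by a transposition, and it is non-trivial if $v_\ell(\Delta)$ is odd. So $m\geq2$ unless $\Delta$ is a square.

Suppose that $\Delta=Y^2$ with $Y>0$, and put $H=n^{n/2}$. The integers $Y\pm H$ are coprime, with product $p^2(n-1)^{n-1}$. Hence $Y\pm H=A_\pm^2B_\pm^{n-1}$, where $A_+A_-=p$ and $B_+B_-=n-1$. The $B_\pm$ are coprime and so distinct, and the larger is at least $1+n^{-1/2}$ times the smaller. It follows that $(Y+H)/(Y-H)$ or its reciprocal is at least $p^{-2}(1+n^{-1/2})^{n-1}$, which tends to infinity. But $Y/H\to\infty$, so this ratio tends to $1$. Thus $\Delta$ is not a square for large $p$.

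Now let $p$ be a power of $3$, and let $F\subseteq\Q(x_0)$ be the fixed field of the stabilizer of the block of $x_0$. It has degree $k$ and a real embedding. Transpositions in $G$ preserve every block, so $F$ is unramified at all primes other than $3$. It is tamely ramified at $3$ by \S\ref{Subsec:adic}, so its discriminant has modulus at most $3^{k-1}$. Minkowski's bound says that this modulus is at least $(k^k/k!)^2(\pi/4)^{k-1}\geq\pi^{k-1}$. Hence $k=1$.
\end{proof}

\subsection{Pairs of roots}
Let $\Omega$ be the set of ordered pairs $(x,x')$ of distinct roots in a common block. It is a single $G$-orbit, of size $n(m-1)$. Define
\[
\Lambda_{i,j}=\sum_\Omega\big(x^{-i}x'^{-j}-x^ix'^j\big),\qquad\Lambda=2\Lambda_{1,1}-\Lambda_{2,1}-2\Lambda_{2,-1}.
\]

\begin{lemma}\label{Lem:paircong}
The number $\Lambda$ is an integer, and $Q$ divides $3(\Lambda+m-1)$.
\end{lemma}

\begin{proof}
Each $\Lambda_{i,j}$ is rational, and is integral at the primes not dividing $p$. Fix $\ell\mid p$. Substitute $x=\xi(u)$ and $x'=\xi(u')$ in the monomials occurring in $\Lambda$, and split the resulting series into homogeneous parts. These have degree at least $-3$. By \S\ref{Subsec:adic}, a part sums to zero over $\Omega$ unless its degree is a multiple of $e$. As $e>3$ for large $p$, the parts of non-zero degree contribute an element of $\ell^{\mu_\ell}\Z_\ell$. The parts of degree zero contribute a $\Z_\ell$-linear combination of the sums $\omega_h=\sum_\Omega(u'/u)^h\in\Z_\ell$. Hence $\Lambda\in\Z$.

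With $c=1/n$, we have
\begin{align*}
\xi&=u-cu^2+\cdots,\\
\xi^{-1}&=u^{-1}+c-\tbinom c2u+\tfrac12\tbinom{2c}3u^2+\cdots,\\
\xi^{-2}&=u^{-2}+2cu^{-1}+c+2\tbinom c3u+\cdots.
\end{align*}
Now $c\equiv-1\pmod p$, and at $c=-1$ the displayed terms are
\[
u+u^2,\qquad u^{-1}-1-u-2u^2,\qquad u^{-2}-2u^{-1}-1-2u.
\]
Multiplying by $3$ to clear the odd denominators, and using $\omega_{-h}=\omega_h$, we find that modulo $\ell^{\mu_\ell}$,
\[
3\Lambda_{1,1}\equiv3(\omega_0-2\omega_1),\quad3\Lambda_{2,1}\equiv3(\omega_0-2\omega_2),\quad3\Lambda_{2,-1}\equiv3(\omega_2-2\omega_1).
\]
Hence $3\Lambda\equiv3\omega_0=3n(m-1)\equiv-3(m-1)$.
\end{proof}

To bound $\Lambda$ we use the theorem of Erd\H{o}s \& Tur\'an \cite{ET}. It states that if $c_0c_n\neq0$, then the number of roots of $\sum_{i=0}^n c_ix^i$ with argument in an interval of length $\vartheta\leq 2\pi$ differs from $n\vartheta/2\pi$ by at most $16\big(n\log(\sum|c_i|/\sqrt{|c_0c_n|})\big)^{1/2}$. For $f$, this error is $O(\sqrt{nL})$.

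\begin{lemma}\label{Lem:pairsize}
As $p\to\infty$, we have both $\Lambda=O(L^2)$ and $\Lambda=o(m)$.
\end{lemma}

\begin{proof}
We prove both bounds for each of the three sums $\Lambda_{i,j}$. For a root $x$, put $z=x/|x|$ and $\lambda(x)=\log|1-x|$. As $|1-x|=|x|^n/p^2$, Lemma~\ref{Lem:roots} gives $\lambda(x)=O(L)$. Since $\log|x|=(2L+\lambda(x))/n$, we have
\begin{multline}\label{Eq:summand}
\re\big(x^{-i}x'^{-j}-x^ix'^j\big)\\
=-\frac2n\re(z^iz'^j)\big(2(i+j)L+i\lambda(x)+j\lambda(x')\big)+O\Big(\frac{L^3}{n^3}\Big).
\end{multline}
Let $\eta_0$ be a constant multiple of $L/n$, chosen so that $|x-z|\leq\eta_0/4$ for all roots. For $\eta_0\leq\eta\leq1/16$, put
\[
\lambda_\eta(x)=\log|1-(1-\eta)z|=-\sum_{h\neq0}\frac{(1-\eta)^{|h|}}{2|h|}z^h.
\]
If $|1-z|\geq\sqrt\eta$, then $\lambda-\lambda_\eta=O(\sqrt\eta)$. By the Erd\H{o}s--Tur\'an theorem there are $O(n\sqrt\eta)$ other roots, and at these $\lambda-\lambda_\eta=O(L)$. Hence
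\begin{equation}\label{Eq:smooth}
\sum_x|\lambda(x)-\lambda_\eta(x)|=O(nL\sqrt\eta).
\end{equation}

\emph{The first bound.} Put $\kappa=1-\eta_0$, and for a block $B$ put
\[
Z_h(B)=\sum_{x\in B}z^h,\qquad E(B)=\sum_{h\geq1}\frac{\kappa^h}h|Z_h(B)|^2.
\]
The $n$th power of $\prod_\Omega\big((x-x')/R\big)$ is a non-zero integer, and $\prod_x(|x|/R)=1$. So $\prod_\Omega\big(|x-x'|^2/|xx'|\big)\geq1$. Moreover,
\[
\frac{|x-x'|^2}{|xx'|}=|z-z'|^2+\frac{(|x|-|x'|)^2}{|xx'|}\leq|z-z'|^2+\eta_0^2\leq\frac{|1-\kappa z/z'|^2}\kappa.
\]
Take logarithms and sum over $\Omega$. Since $\sum_{x,x'\in B}\log|1-\kappa z/z'|=-E(B)$, where the diagonal terms are included, we obtain
\begin{equation}\label{Eq:energy}
2\sum_BE(B)\leq n^2\log\frac1\kappa+2n\log\frac1{\eta_0}=O(nL).
\end{equation}

Now sum \eqref{Eq:summand} over all pairs in a common block, including the diagonal ones, which contribute $O(L)$. Both $Z_i(B)$ and $Z_j(B)$ are $O(E(B)^{1/2})$, so $\sum_BZ_i(B)Z_j(B)=O(nL)$. It therefore suffices to prove that
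\[
\sum_BZ_j(B)\sum_{x\in B}z^i\lambda(x)=O(nL^2),
\]
together with the same estimate with $i$ and $j$ exchanged, whose proof is identical. By \eqref{Eq:smooth} and \eqref{Eq:energy}, replacing $\lambda$ by $\lambda_{\eta_0}$ causes an error $O(\sqrt{nL}\cdot nL\sqrt{\eta_0})=O(nL^2)$. The inner sum then becomes $-\sum_{h\neq0}\kappa^{|h|}Z_{i+h}(B)/(2|h|)$.

The term $h=-i$ contributes $O(m|\sum_xz^j|)$ in total. This is $O(mL)$, because $\sum_xx^{|j|}=0$ and $z=x+O(L/n)$. In the other terms, $\kappa^{|h|}/|h|=O(\kappa^{|i+h|}/|i+h|)$, so by the Cauchy--Schwarz inequality their sum is $O(\sqrt{LE(B)})$. By \eqref{Eq:energy} they contribute $O(nL^{3/2})$ in total. Thus $\Lambda_{i,j}=O(L^2)$.

\emph{The second bound.} In view of the first, we may assume that $m\leq L^3$. We claim that for integers $h,t$ with $|h|\leq2\sqrt n$ and $1\leq|t|\leq2$,
\begin{equation}\label{Eq:equi}
\frac1{|\Omega|}\sum_\Omega z^hz'^t=O(n^{-1/5}).
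\end{equation}
As $(x,x')$ runs through $\Omega$, the number $\gamma=x^hx'^t$ runs through a full set of conjugates, taking each value equally often. Let $D$ be the number of these conjugates.

Suppose that $h\neq t$, and that pairs from two different blocks give the same value. Applying the transposition of one pair $(x,x')$, which fixes the other pair, we get $(x/x')^{h-t}=1$. This then holds throughout $\Omega$, which is impossible as $x_0$ is the only root of its modulus. So $D\geq k\geq n/L^3$. If instead $h=t$, then $v_\ell(\gamma)=2t\mu_\ell/e$ for $\ell\mid p$, so $D\geq e/4\geq n/L^3$.

The numbers $\alpha=\gamma/R^{h+t}$ are algebraic units of modulus $1+O(L/\sqrt n)$. By Lemma~\ref{Lem:mean} and the comment following it, their mean is $O(L^{1/2}n^{-1/4})$. Since $z^hz'^t=\alpha/|\alpha|$, this proves \eqref{Eq:equi}.

Finally, sum \eqref{Eq:summand} over $\Omega$ and divide by $m-1$. By \eqref{Eq:smooth}, replacing $\lambda$ by $\lambda_\eta$ with $\eta=L^{-4}$ causes an error $O(1/L)$. The terms of $\lambda_\eta$ with $|h|>\sqrt n$ contribute $o(1)$. By \eqref{Eq:equi} and the symmetry of $\Omega$, everything else contributes $O(Ln^{-1/5})$. Hence $\Lambda_{i,j}=o(m)$.
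\end{proof}

Comparing the last two lemmas gives our second main theorem.

\begin{theorem}\label{Thm:Galois}
There is an absolute constant $C$ such that the following hold, where $r\geq 2$ and $p=2r-1$.
\begin{enumerate}
\item If $r>C$, then the growth rate of $\FIM_r$ is not expressible by radicals over $\Q$.
\item If $\rad(p)>C\sqrt p\,\log p$, then the Galois group of $P_r$ is $S_{2r-2}$.
\end{enumerate}
For every $\varepsilon>0$, the hypothesis of (2) holds for all but $O_\varepsilon(X^{1/2+\varepsilon})$ of the ranks $r\leq X$.
\end{theorem}

\begin{proof}
As $\rad(p)\leq p$, by increasing $C$ we may assume in both parts that $p$ is large.

Suppose that $m\leq4$. The integer $\Lambda$ is then $o(1)$ by Lemma~\ref{Lem:pairsize}, so it is zero. By Lemma~\ref{Lem:paircong}, the odd number $Q$ divides $3(m-1)\in\{3,6,9\}$, so $p$ is a power of $3$. But then $m=n$ by Lemma~\ref{Lem:transposition}, a contradiction. Thus $G$ contains $S_5$ and is not solvable. As $P_r$ is irreducible, (1) follows.

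For (2), suppose that $k>1$. By Lemma~\ref{Lem:pairsize} we have $0<\Lambda+m-1\leq2m$, so $Q\leq6m$. Multiplying the congruence of Lemma~\ref{Lem:paircong} by $k$, and using $km\equiv-1\pmod Q$, we also get
\[
Q\mid3\big(k(\Lambda-1)-1\big).
\]
The right-hand side is non-zero because $k>1$, so $Q=O(kL^2)$. Therefore
\[
\rad(p)^2\leq Q^2=O(mkL^2)=O(pL^2),
\]
which contradicts the hypothesis if $C$ is large enough. So $k=1$ and $G=S_n$.

Lastly, the number of integers $p\leq2X$ with a given radical $w$ is at most
\[
(2X)^{\varepsilon/2}\sum_{\rad(p)=w}p^{-\varepsilon/2}=(2X)^{\varepsilon/2}\prod_{\ell\mid w}\frac1{\ell^{\varepsilon/2}-1}=O_\varepsilon(X^{\varepsilon/2}).
\]
Summing over $w\leq C\sqrt{2X}\log(2X)$ proves the final claim.
\end{proof}

Part (2) includes every large rank for which $2r-1$ is squarefree, and Lemma~\ref{Lem:transposition} gives the same conclusion when $2r-1$ is a large power of $3$. Our argument does not determine the Galois group for all the remaining ranks, so we end with a question.

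\begin{question}
Is the Galois group of $P_r$ equal to $S_{2r-2}$ for every $r\geq2$ other than $5$?
\end{question}

\end{document}
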